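# Elliptic face models for the queer Lie superalgebra and Poncelet polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an elliptic solution of the dynamical Yang–Baxter equation for the queer Lie superalgebra $\mathfrak q_n$, for every $n$. Its spectral and dynamical parameters belong to two different elliptic curves, and the dynamical shift is a Poncelet map. When the Poncelet polygon closes we obtain solvable face models with finitely many heights. We prove that the transfer matrices commute, which gives commuting difference operators and Hermitian integrable spin chains. The solution degenerates to the trigonometric solution of Jones and Nazarov and to Nazarov's rational $R$-matrix.

## 1. Introduction

The purpose of this paper is to construct the elliptic face models attached to the queer Lie superalgebra $\mathfrak q_n$. Elliptic face models go back to Baxter's SOS model and its restrictions [1, 2]. Jimbo, Miwa and Okado extended them to the classical Lie algebras [3], and Okado to $\mathfrak{sl}_{m|n}$ [4]. Felder recast their star-triangle relation as the dynamical Yang–Baxter equation (DYBE) [5]. A uniform construction by twisting quantum affine algebras was given in [6] and carried over to superalgebras in [7].

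The queer series lies outside this construction, because its affine superalgebra is not symmetrizable (see [8]). Its rational and trigonometric $R$-matrices have nevertheless been known since the 1990s. Nazarov found the rational one and used it to define the queer Yangian [9, 10]. Jones and Nazarov [11] found the trigonometric one in Olshanski's Hecke–Clifford algebra [12]; it underlies the quantum loop superalgebra of Chen and Guay [13]. More recently, Matushko obtained a trigonometric queer solution of the associative Yang–Baxter equation [14]. The recent elliptic solution on $\mathbb C^{2|2}$ in [15] is of difference form and is attached to $\mathfrak{gl}_{2|2}$. To our knowledge, the literature contains no elliptic face model or elliptic dynamical $R$-matrix for $\mathfrak q_n$.

We construct these objects for all $n$ and every modulus $\tau$. In the known models the argument of a theta function changes by a constant from one face to the next. Here this is impossible. Two successive arguments $x,y$ have to satisfy
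$$\wp(x-y)+\wp(x+y)=\kappa .$$
This is a Poncelet correspondence, and it becomes a translation only on a second elliptic curve. A generic translation gives a dynamical $R$-matrix on $\mathbb C^{n|n}\otimes\mathbb C^{n|n}$ (Theorem 1). A translation of finite order gives two series of restricted models, one of which has strict partitions as its heights (Theorem 2). All these models have commuting transfer matrices (Theorem 3).

Several ingredients come from earlier work. The shape of the $R$-matrix follows the intertwiners of [9, 11] and the elliptic operator of Shibukawa and Ueno [16]. The passage from the associative to the quantum Yang–Baxter equation follows [17, 18]. Our path spaces are elliptic counterparts of the seminormal representations studied in [19, 20, 21].

We do not diagonalize the transfer matrices, and this remains an open problem. It would also be interesting to compare the models on strict partitions with the categories that [22] attaches to the conformal embeddings $\mathfrak{sl}_N\subset\mathfrak{so}_{N^2-1}$.

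Section 2 recalls the rational and trigonometric solutions. In Section 3 we prove the local identities behind the elliptic one. Section 4 uniformizes the Poncelet correspondence and defines the models, and Section 5 treats their transfer matrices. In Section 6 we recover the solutions of Section 2 as limits. The identities for the elliptic kernel are collected in an appendix.

## 2. Rational and trigonometric queer $R$-matrices

Let $U$ be a space with basis $e_a^\sigma$, where $a$ runs over a set of *labels* and $\sigma=\pm1$ is called the *spin*. For the labels $1,\dots,n$ this is $V=\mathbb C^{n|n}$, with $e^+_a$ even and $e_a^-$ odd. Put
$$Ze_a^\sigma=\sigma e_a^\sigma,\qquad c\,e_a^\sigma=-\sigma e_a^{-\sigma}.$$
On tensor powers of $U$ let $c_k=Z^{\otimes(k-1)}\otimes c\otimes1\otimes\cdots$. Then
$$c_k^2=-1,\qquad c_kc_l=-c_lc_k\quad(k\ne l).\tag{2.1}$$
The operator $C=c_1c_2$ and the graded permutation $P$ act on $U\otimes U$ by
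$$C(e_a^\sigma\otimes e_b^\rho)=\rho\,e_a^{-\sigma}\otimes e_b^{-\rho},\qquad P(e_a^\sigma\otimes e_b^\rho)=s_{\sigma\rho}\,e_b^\rho\otimes e_a^\sigma,$$
where $s_{--}=-1$ and $s_{\sigma\rho}=1$ otherwise. For an operator $A$ on $U\otimes U$ we write $A_k$ for its action in the factors $k,k+1$. Thus $C_k=c_kc_{k+1}$, and conjugation by $P_k$ interchanges $c_k$ and $c_{k+1}$ and fixes the other $c_l$. All signs are contained in these formulae, so tensor products below are ordinary ones.

We use the Yang–Baxter equation in the form
$$\check R_1(u,v)\check R_2(u,w)\check R_1(v,w)=\check R_2(v,w)\check R_1(u,w)\check R_2(u,v).\tag{2.2}$$
Nazarov's $R$-matrix [10], multiplied on the right by $-P$, is the solution
$$\check R(u,v)=-P+\frac1{u-v}+\frac C{u+v}.\tag{2.3}$$

Put $\varepsilon=q-q^{-1}$. The Hecke–Clifford algebra is generated by the $c_k$ and by elements $T_k$ that satisfy the braid relations and
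$$T_k(T_k-\varepsilon)=1,\qquad T_kc_k=c_{k+1}T_k,\qquad T_kc_l=c_lT_k\quad(l\neq k,k+1).\tag{2.4}$$
In multiplicative spectral parameters the solution of Jones and Nazarov [11] is
$$\check R(z,z')=T+\frac{\varepsilon}{z/z'-1}+\frac{\varepsilon}{zz'-1}\,C.\tag{2.5}$$
In the affine version of the algebra, $T$ can be expressed through commuting generators $X_k$ and an intertwiner $\Phi'$ that interchanges them [11, Section 3]:
$$T=\Phi'-\frac{\varepsilon}{X_1X_2^{-1}-1}-\frac{\varepsilon}{X_1X_2-1}\,C.\tag{2.6}$$
After (2.6) is substituted into (2.5), the fractions come in two pairs. We shall replace each pair by an elliptic kernel.

## 3. The elliptic $R$-matrix

### 3.1. An associative Yang–Baxter equation

Let $\Gamma=\mathbb Z+\mathbb Z\tau$ with $\operatorname{Im}\tau>0$. Let $\wp$ be its Weierstrass function and $\theta$ its odd theta function, normalized by $\theta'(0)=1$. Put
$$G(u,\lambda)=\frac{\theta(u+\lambda)}{\theta(u)\theta(\lambda)},\qquad\psi(x,y)=\wp(x-y)+\wp(x+y).$$
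The function $\psi$ is symmetric and is even in each argument.

Consider a finite-dimensional space with operators $c_1,c_2,c_3$ obeying (2.1) and commuting diagonalizable operators $\lambda_1,\lambda_2,\lambda_3$. Assume that $c_k$ anticommutes with $\lambda_k$ and commutes with the other $\lambda_l$. Assume also that no eigenvalue of $\lambda_k\pm\lambda_l$, $k\ne l$, lies in $\Gamma$. Define
$$S_{kl}(u,v)=G(u-v,\lambda_k-\lambda_l)+G(u+v,\lambda_k+\lambda_l)\,c_kc_l.\tag{3.1}$$
The operators $\psi_{kl}=\psi(\lambda_k,\lambda_l)$ commute with all the $c_m$ and $\lambda_m$.

**Proposition 1.** *The following relations hold, and they remain valid after any permutation of the indices $1,2,3$:*
$$S_{21}(v,u)=-S_{12}(u,v),\tag{3.2}$$
$$S_{12}(u,v)S_{12}(v,u)=\psi_{12}-\psi(u,v),\tag{3.3}$$
$$S_{12}(u,v)S_{23}(u,w)=S_{23}(v,w)S_{13}(u,v)+S_{13}(u,w)S_{12}(w,v).\tag{3.4}$$

The assumptions are symmetric in the indices, so it suffices to prove the relations as written. Relation (3.2) follows from $G(-u,-\lambda)=-G(u,\lambda)$.

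Write $\lambda_\pm=\lambda_1\pm\lambda_2$ and move the Clifford generators to the right. The coefficient of $c_1c_2$ on the left of (3.3) is
$$G(u+v,\lambda_+)\big(G(u-v,\lambda_-)+G(v-u,-\lambda_-)\big)=0 .$$
Since $(c_1c_2)^2=-1$, the remaining terms are
$$G(u-v,\lambda_-)G(v-u,\lambda_-)-G(u+v,\lambda_+)G(u+v,-\lambda_+).$$
By (A.1) this equals $\psi_{12}-\psi(u,v)$.

The left side of (3.4) is the sum of the four terms $G(x,\alpha)G(y,\beta)\,m$ given by the following table.

| $m$ | $x$ | $\alpha$ | $y$ | $\beta$ |
|---|---|---|---|---|
| $1$ | $u-v$ | $\lambda_1-\lambda_2$ | $u-w$ | $\lambda_2-\lambda_3$ |
| $c_1c_2$ | $u+v$ | $\lambda_1+\lambda_2$ | $u-w$ | $-\lambda_2-\lambda_3$ |
| $c_2c_3$ | $u-v$ | $\lambda_1-\lambda_2$ | $u+w$ | $\lambda_2+\lambda_3$ |
| $-c_1c_3$ | $u+v$ | $\lambda_1+\lambda_2$ | $u+w$ | $\lambda_3-\lambda_2$ |

Using $c_2c_3c_1c_3=-c_1c_2$, $\;c_1c_3c_1c_2=-c_2c_3$ and the oddness of $G$, we find, with sums over the same four rows,
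$$S_{23}(v,w)S_{13}(u,v)=\sum G(y-x,\beta)\,G(x,\alpha+\beta)\,m,$$
$$S_{13}(u,w)S_{12}(w,v)=\sum G(y,\alpha+\beta)\,G(x-y,\alpha)\,m.$$
Hence (3.4) is the sum of four instances of the addition formula (A.2). $\square$

Interchange $1\leftrightarrow2$ and $u\leftrightarrow v$ in (3.4) and apply (3.2). This gives
$$S_{23}(v,w)S_{12}(u,w)=S_{12}(u,v)S_{13}(v,w)+S_{13}(u,w)S_{23}(v,u).\tag{3.5}$$

**Proposition 2.** *We have*
$$S_{12}(u,v)S_{23}(u,w)S_{12}(v,w)-S_{23}(v,w)S_{12}(u,w)S_{23}(u,v)=(\psi_{12}-\psi_{23})\,S_{13}(u,w).\tag{3.6}$$

By (3.4) and (3.3) the first product equals
$$S_{23}(v,w)S_{13}(u,v)S_{12}(v,w)+\big(\psi_{12}-\psi(v,w)\big)S_{13}(u,w).$$
Relation (3.5) with $2\leftrightarrow3$, together with (3.2), gives
$$S_{13}(u,v)S_{12}(v,w)=S_{12}(u,w)S_{23}(u,v)-S_{23}(w,v)S_{13}(u,w).$$
Substitute this and use $S_{23}(v,w)S_{23}(w,v)=\psi_{23}-\psi(v,w)$. $\square$

**Remark 1.** By (3.3) the operator $S_{13}(u,w)$ is invertible for generic $u,w$. So $S$ alone satisfies (2.2) if and only if $\psi_{12}=\psi_{23}$. A generic arithmetic progression does not meet this condition. This is why Poncelet polygons appear.

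### 3.2. The Yang–Baxter equation

Fix $\kappa\in\mathbb C$, attach a number $x_a$ to every label $a$, and put $\lambda\,e_a^\sigma=\sigma x_a\,e_a^\sigma$. Let $\lambda_k$ be this operator acting in the $k$-th factor. We call $a$ and $b$ *separated* if $x_a\pm x_b\notin\Gamma$. For separated labels choose a square root
$$\varphi_{ab}=\varphi_{ba}=\sqrt{\kappa-\psi(x_a,x_b)},$$
and let $\Phi$ act on $e_a^\sigma\otimes e_b^\rho$ as $\varphi_{ab}P$. We define $\check R(u,v)=\Phi+S_{12}(u,v)$. Explicitly,
$$\begin{aligned}\check R(u,v)\,e_a^\sigma\otimes e_b^\rho={}&G(u-v,\sigma x_a-\rho x_b)\,e_a^\sigma\otimes e_b^\rho\\&+\rho\,G(u+v,-\sigma x_a-\rho x_b)\,e_a^{-\sigma}\otimes e_b^{-\rho}+s_{\sigma\rho}\,\varphi_{ab}\,e_b^\rho\otimes e_a^\sigma .\end{aligned}\tag{3.7}$$

**Proposition 3.** *On pairs of separated labels,*
$$\check R(u,v)\check R(v,u)=\kappa-\psi(u,v),\tag{3.8}$$
$$\check R(u,v)\,c_1=c_2\,\check R(u,-v),\qquad \check R(u,v)\,c_2=c_1\,\check R(-u,v).\tag{3.9}$$
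*Equation (2.2) holds on the vectors with labels $(a,b,d)$ and arbitrary spins in each of the following cases:*

1. *$a,b,d$ are pairwise separated;*
2. *$d=a$, the labels $a,b$ are separated, $2x_a\in\Gamma$ and $\psi(x_a,x_b)=\kappa$.*

Moving $\Phi_k$ past a function of the $\lambda_l$ and $c_l$ interchanges the indices $k$ and $k+1$. Moreover, $\Phi_k^2=\kappa-\psi_{k,k+1}$. By (3.2) the mixed terms in (3.8) cancel, and (3.3) gives the result. Relations (3.9) follow from (3.1), (2.1) and the oddness of $G$.

In case 1 we work in the span of the vectors whose labels are a permutation of $a,b,d$. Propositions 1 and 2 apply to this space. We have $\Phi_1\Phi_2\Phi_1=\Phi_2\Phi_1\Phi_2$, since both sides equal $\varphi_{ab}\varphi_{ad}\varphi_{bd}P_1P_2P_1$.

Expand (2.2) and move the $\Phi_k$ to the right. On both sides the coefficient of $\Phi_1\Phi_2$ is $S_{23}(v,w)$, and that of $\Phi_2\Phi_1$ is $S_{12}(u,v)$. The coefficients of $\Phi_1$ and of $\Phi_2$ agree provided that
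$$S_{13}(u,w)S_{21}(v,w)+S_{12}(u,v)S_{23}(u,w)=S_{23}(v,w)S_{13}(u,v),$$
$$S_{12}(u,v)S_{13}(v,w)=S_{13}(u,w)S_{32}(u,v)+S_{23}(v,w)S_{12}(u,w).$$
In view of (3.2) these are (3.4) and (3.5). The remaining terms agree provided that
$$S_{12}(u,v)S_{23}(u,w)S_{12}(v,w)+S_{13}(u,w)\Phi_1^2=S_{23}(v,w)S_{12}(u,w)S_{23}(u,v)+S_{13}(u,w)\Phi_2^2,$$
which is (3.6).

In case 2 we have $\varphi_{ab}=0$. So we must show that the left side of (3.6) vanishes on the eight-dimensional space with labels $(a,b,a)$. Replace $x_a$ by $x_a+\delta$ in the first factor only. For small $\delta\ne0$ Proposition 2 applies, and the left side of (3.6) is holomorphic at $\delta=0$. Since $2x_a\in\Gamma$, the function $\psi(x_a+\delta,x_b)$ is even in $\delta$. Therefore $\psi_{12}-\psi_{23}=O(\delta^2)$, whereas $S_{13}(u,w)=O(\delta^{-1})$. The right side of (3.6) tends to zero. $\square$

Relations (3.9) are the characteristic symmetry of queer $R$-matrices. They correspond to the relation $T_{ij}(-u)=T_{-i,-j}(u)$ of the queer Yangian [10].

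## 4. Face models

### 4.1. The Poncelet correspondence

Put $p_1=\wp(x)$ and $p_2=\wp(y)$. The addition theorem for $\wp$ gives
$$\kappa-\psi(x,y)=\frac{B_\kappa(p_1,p_2)}{(p_1-p_2)^2},\qquad B_\kappa=\kappa(p_1-p_2)^2-\Big(2p_1p_2-\frac{g_2}2\Big)(p_1+p_2)+g_3.\tag{4.1}$$
We regard $B_\kappa=0$ as a curve of bidegree $(2,2)$ in $\mathbb P^1\times\mathbb P^1$. Since $B_\kappa(p,p)=-(4p^3-g_2p-g_3)$, it meets the diagonal transversally at the four branch values $\infty,\mathrm e_1,\mathrm e_2,\mathrm e_3$ of $\wp$. We need the following form of the classical uniformization of symmetric biquadratics (see [1, Section 15.10] and [23]).

**Proposition 4.** *For each $\tau$ and all but finitely many $\kappa$ there are an elliptic curve $\mathcal E$, a point $\hbar\in\mathcal E$ with $2\hbar\ne0$, and an even function $f$ of degree two on $\mathcal E$ such that*
$$t\mapsto\big(f(t),f(t+\hbar)\big)\tag{4.2}$$
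*is an isomorphism onto the curve $B_\kappa=0$. Every pair $(\mathcal E,\hbar)$ with $2\hbar\neq0$ arises in this way from some $(\tau,\kappa)$.*

The base points of the pencil $B_\kappa$ lie on the diagonal, where every member with finite $\kappa$ is smooth. By Bertini's theorem all but finitely many members are smooth, hence of genus one. Let $\mathcal E$ be such a member, let $f=p_1$, and put the origin at a ramification point of $f$. Then $f$ is even. The involution $p_1\leftrightarrow p_2$ has fixed points, so it is $t\mapsto-t-\hbar$ for some $\hbar$. Thus $p_2=f(t+\hbar)$. If $2\hbar=0$, the map (4.2) would identify $t$ with $-t$, which is impossible.

Conversely, let $2\hbar\ne0$ and let $f$ be even of degree two. The map (4.2) is injective, and its image is a symmetric irreducible curve of bidegree $(2,2)$. The image is smooth because its arithmetic genus is one. Its equation is symmetric, since an antisymmetric one would be divisible by $p_1-p_2$. It meets the diagonal at the values $f(t)$ with $2t=-\hbar$, and these four values are distinct.

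After composing $f$ with a Möbius transformation, we may assume that these values are $\infty,\mathrm e_1,\mathrm e_2,\mathrm e_3$ for some $\tau$. A symmetric biquadratic form is determined by its restriction to the diagonal up to a multiple of $(p_1-p_2)^2$. So the image is $B_\kappa=0$ for some $\kappa$. $\square$

From now on we fix such data. For each $t\in\mathcal E$ choose a number $x(t)$ with
$$\wp(x(t))=f(t).$$
Thus $x(t)$ is a branch of an elliptic integral. The results below hold for every choice of branches and of the roots $\varphi_{ab}$. Proposition 4 has three consequences:

- **(P1)** $x(t)+x(s)$ or $x(t)-x(s)$ lies in $\Gamma$ if and only if $s=\pm t$.
- **(P2)** For $s\neq\pm t$, we have $\psi(x(t),x(s))=\kappa$ if and only if $s=\pm t\pm\hbar$, with independent signs.
- **(P3)** $2x(t)\in\Gamma$ if and only if $2t=\pm\hbar$.

### 4.2. Description of the models

Consider a locally finite directed graph whose vertices are called *heights*. Each arrow carries a label, and different arrows leaving a height carry different labels. We call the graph *admissible* if two conditions hold.

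- **(A1)** If a path has labels $(a,b)$, then $a$ and $b$ are separated. Moreover, either $\psi(x_a,x_b)=\kappa$, or there is a path with the same ends and with labels $(b,a)$.
- **(A2)** If a path has labels $(a,b,d)$, then either $a$ and $d$ are separated, or $d=a$, $\;2x_a\in\Gamma$ and $\psi(x_a,x_b)=\kappa$.

An *edge* is an arrow together with a spin. The paths of $k$ edges between two given heights span a subspace of $U^{\otimes k}$. By (A1) the operators $\check R_j(u,v)$ are defined on this subspace and preserve it. Indeed, the last term of (3.7) either vanishes or is again a path with the same ends.

A configuration of the face model assigns heights to the sites of a square lattice and edges of the graph to its bonds. The boundary of an elementary square consists of two paths of length two with common ends. Its Boltzmann weight is the corresponding matrix element of (3.7). The star-triangle relation is equation (2.2) on paths of length three. Conditions (A1), (A2) and Proposition 3 therefore give the following.

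**Lemma 1.** *On an admissible graph the weights (3.7) satisfy the star-triangle relation (2.2), the inversion relation (3.8) and the symmetry (3.9).* $\square$

### 4.3. The dynamical $R$-matrix

Call $t=(t_1,\dots,t_n)\in\mathcal E^n$ *generic* if none of the points $2t_i$ and $t_i\pm t_j$, $i\ne j$, lies in $\mathbb Z\hbar$. Define $\check R(u,v;t)\in\operatorname{End}(V\otimes V)$ by
$$\begin{aligned}\check R(u,v;t)\,e_i^\sigma\otimes e_j^\rho={}&G(u-v,\sigma x-\rho y)\,e_i^\sigma\otimes e_j^\rho+\rho\,G(u+v,-\sigma x-\rho y)\,e_i^{-\sigma}\otimes e_j^{-\rho}\\&+s_{\sigma\rho}\sqrt{\kappa-\psi(x,y)}\;e_j^\rho\otimes e_i^\sigma,\end{aligned}\tag{4.3}$$
where
$$x=x(t_i),\qquad y=x(t_j+\delta_{ij}\hbar),$$
and the root is chosen symmetrically in $x,y$. For $i=j$ the last term vanishes by (P2). Let $\omega_1,\dots,\omega_n$ be the standard basis of $\mathbb Z^n$. As usual, $h^{(1)}$ stands for $\omega_i$ when the first tensor factor is $e_i^\pm$.

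**Theorem 1.** *For every $n\ge1$ and generic $t$, the matrix (4.3) satisfies (3.8), (3.9) and the dynamical Yang–Baxter equation*
$$\begin{aligned}&\check R_1(u,v;t)\,\check R_2(u,w;t+\hbar h^{(1)})\,\check R_1(v,w;t)\\&\qquad=\check R_2(v,w;t+\hbar h^{(1)})\,\check R_1(u,w;t)\,\check R_2(u,v;t+\hbar h^{(1)}).\end{aligned}\tag{4.4}$$

Take $\mathbb Z^n$ as the set of heights. Give the arrow $\mu\to\mu+\omega_i$ the label $(i,\mu_i)$, and put $x_{(i,k)}=x(t_i+k\hbar)$. By (P1), genericity and $2\hbar\ne0$, the labels of any path of length at most three are pairwise separated. Steps in different directions commute and keep their labels. Two successive steps in the same direction satisfy $\psi=\kappa$ by (P2). So the graph is admissible.

The paths of length three starting at $0$ form a basis of $V^{\otimes3}$. In this basis the star-triangle relation of Lemma 1 is (4.4). $\square$

We call this model *unrestricted*.

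### 4.4. Restricted models

In the following three graphs a height is a finite set of occupied sites. An arrow with label $a$ moves a particle from the site $a$ to the site $a+1$, which must be empty. We write $\hbar/2$ for a fixed point of $\mathcal E$ whose double is $\hbar$.

**Cycle.** Let $\hbar$ have order $r\ge3$, and let $t\in\mathcal E$ satisfy $2t\notin\mathbb Z\hbar$. The sites and labels are the elements of $\mathbb Z/r\mathbb Z$, and $x_a=x(t+a\hbar)$. The heights are the $\binom rn$ subsets with $n$ elements, where $0<n<r$.

**Half-line.** Let $\hbar$ have infinite order. The sites are $1,2,\dots$, the labels are $0,1,\dots$, and $x_a=x(\hbar/2+a\hbar)$. The arrow with label $0$ creates a particle at the site $1$. The heights are all strict partitions, and the paths of arrows are the standard skew shifted tableaux.

**Segment.** Let $\hbar$ have order $2N$, $N\ge2$. The sites are $1,\dots,N-1$, the labels are $0,\dots,N-1$, and $x_a=x(\hbar/2+a\hbar)$. The label $0$ creates a particle at the site $1$, and the label $N-1$ removes a particle from the site $N-1$. The heights are the $2^{N-1}$ strict partitions with parts less than $N$.

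**Theorem 2.** *On each of these graphs the weights (3.7) are well defined and satisfy the star-triangle relation (2.2), together with (3.8) and (3.9). For each $r\geq3$ and each $N\geq 2$, the cycle and segment models exist for all but finitely many values of the invariant $j(\tau)$.*

By (P1) distinct labels are separated. For the segment this uses $0<a+b+1<2N$. By (P2) neighbouring labels satisfy $\psi(x_a,x_{a+1})=\kappa$. By (P3) we have $2x_a\in\Gamma$ for the *end labels*, namely $a=0$ on the half-line and $a=0,N-1$ on the segment.

No move can be made twice in succession. Two moves whose labels are distinct and not neighbours involve disjoint sites, so they commute. This proves (A1).

Suppose that a path has labels $(a,b,a)$. If $a$ is not an end label, the middle move must both refill the site $a$ and empty the site $a+1$. These are two different moves, so this is impossible. If $a$ is an end label, only one of the two moves is needed, and $b$ is the neighbour of $a$. This proves (A2), and Lemma 1 applies.

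By Proposition 4 we may take $\mathcal E=\mathbb C/(\mathbb Z+\mathbb Z\tau')$ and $\hbar=1/r$, with $r=2N$ for the segment. Then $j(\tau)$ is the invariant of the four points $\tilde\wp(\hbar/2+\omega)$, where $\tilde\wp$ is the Weierstrass function of $\mathcal E$ and $2\omega=0$. It is a regular function on the modular curve of pairs $(\mathcal E,\hbar)$. As $\tau'\to i\infty$, these four points, increased by $\pi^2/3$, tend to
$$\frac{\pi^2}{\sin^2(\pi/2r)},\qquad\frac{\pi^2}{\cos^2(\pi/2r)},\qquad0,\qquad0 .$$
Exactly two of them merge, so $j(\tau)\to\infty$. Hence the function is not constant, and it omits only finitely many values. $\square$

## 5. Transfer matrices

### 5.1. $L$-operators

We use the language of spaces graded by pairs of heights, as in [24]. Let $\mathcal V$ be the set of edges of an admissible graph. Let $\mathcal M$ be any set whose elements have a source and a target height, with finitely many elements at each height. We write $\mathcal M\mathcal V$ for the span of the composable pairs, and similarly for longer products. All maps between such spaces are to preserve the source and the target.

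An *$L$-operator* on $\mathcal M$ is a meromorphic family of maps
$$L(u):\mathcal M\mathcal V\to\mathcal V\mathcal M,\qquad(m,\beta)\mapsto\sum L(u)^{\alpha m'}_{m\beta}\,(\alpha,m'),$$
such that, on $\mathcal M\mathcal V\mathcal V$,
$$\check R_1(u,v)L_2(u)L_1(v)=L_2(v)L_1(u)\check R_2(u,v).\tag{5.1}$$
By Lemma 1, $L(u)=\check R(u,w)$ is an $L$-operator on $\mathcal V$. We denote this object by $\mathcal V(w)$. If $L$ and $L'$ are $L$-operators on $\mathcal M$ and $\mathcal M'$, then $L_1L'_2$ is one on $\mathcal M\mathcal M'$, as one sees by applying (5.1) twice.

An element $m\in\mathcal M$ is *closed* if its source and target coincide. The transfer matrix acts on the span of the closed elements by
$$\mathbb T(u)\,m=\sum_{\alpha,m'}L(u)^{\alpha m'}_{m\alpha}\,m'.$$

**Lemma 2.** *For every $L$-operator, $[\mathbb T(u),\mathbb T(v)]=0$.*

Fix closed elements $m,m''$. The numbers
$$K(u,v)^{\alpha_1\alpha_2}_{\beta_1\beta_2}=\sum_{m'}L(v)^{\alpha_1m'}_{m\beta_1}L(u)^{\alpha_2m''}_{m'\beta_2}\tag{5.2}$$
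form a matrix on the finite-dimensional space of paths of length two from the height of $m$ to that of $m''$. Its trace is the coefficient of $m''$ in $\mathbb T(u)\mathbb T(v)m$. By (5.1) we have $\check R(u,v)K(u,v)=K(v,u)\check R(u,v)$. By (3.8) the operator $\check R(u,v)$ is generically invertible, so the two traces coincide. $\square$

### 5.2. The dual $L$-operator

The unrestricted graph has no closed paths, so for this model we also need reversed edges. Let $\mathcal V^*$ be the set of reversed edges $\bar m$. Rotating the weights $L(u)=\check R(u,w)$ gives the map
$$L^\flat(u):\mathcal V\mathcal V^*\to\mathcal V^*\mathcal V,\qquad(\beta,\bar m')\mapsto\sum_{m,\alpha}L(u)^{\alpha m'}_{m\beta}\,(\bar m,\alpha).$$

**Proposition 5.** *In the unrestricted model the map $L^\flat(u)$ is invertible whenever $u\pm w\notin\Gamma$. Its inverse is an $L$-operator on $\mathcal V^*$.*

Consider the block with source $\nu$ and target $\nu'$. If $\nu\ne\nu'$, it is present only when $\nu'-\nu=\omega_j-\omega_i$. It is then a signed $4\times4$ permutation matrix multiplied by a root $\varphi$. This root is nonzero by (P2) and genericity.

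Let $\nu=\nu'$. Translating $t$, we may assume that $\nu=0$. Put $\xi_i=x(t_i-\hbar)$ and $\eta_j=x(t_j)$. The edges $m,\alpha$ go from $-\omega_i$ to $0$, with spins $\sigma,\sigma'$. The edges $\beta,m'$ go from $0$ to $\omega_j$, with spins $\rho,\rho'$. For all $i$ and $j$, including $i=j$, formula (4.3) gives the matrix element
$$\delta_{\sigma\sigma'}\delta_{\rho\rho'}\,G(u-w,\sigma\xi_i-\rho\eta_j)+\delta_{\sigma,-\sigma'}\delta_{\rho,-\rho'}\,\rho\,G(u+w,-\sigma\xi_i-\rho\eta_j).$$
Up to the signs of its columns, the block is therefore the direct sum of the two matrices $\|G(u\mp w,X-Y)\|$, where $X\in\{\pm\xi_i\}$ and $Y\in\{\pm\eta_j\}$. These $4n$ points are distinct modulo $\Gamma$ by (P1) and (P3). Lemma 3 of the appendix inverts both matrices explicitly.

The matrix elements of $L^\flat_1(v)L^\flat_2(u)$ are the sums (5.2), now with arbitrary $m,m''$. Hence (5.1) is equivalent to
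$$\check R_2(u,v)L^\flat_1(v)L^\flat_2(u)=L^\flat_1(u)L^\flat_2(v)\check R_1(u,v).$$
Multiply on the left by $\big(L^\flat_1(u)L^\flat_2(v)\big)^{-1}$ and on the right by $\big(L^\flat_1(v)L^\flat_2(u)\big)^{-1}$. The result is (5.1) for $L^\flat(u)^{-1}$. $\square$

We denote this object by $\mathcal V^*(w)$. Consider
$$\mathcal M=\mathcal V(w_1)\cdots\mathcal V(w_k)\,\mathcal V^*(w_{k+1})\cdots\mathcal V^*(w_{2k}).$$
A closed element of $\mathcal M$ consists of a height and a basis vector of the zero weight subspace of $V^{\otimes k}\otimes V^{*\otimes k}$. The transfer matrix changes the height by one of the $\omega_i$. It is therefore a difference operator
$$\mathbb T(u)=\sum_{i=1}^nD_i\,A_i(u;t),\tag{5.3}$$
where $D_i$ translates $t_i$ by $\hbar$ and the $A_i$ are matrices on the zero weight subspace. These are the queer counterparts of the operators of Felder and Varchenko [25].

### 5.3. Commuting operators and spin chains

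For a restricted model take $\mathcal M=\mathcal V(w_1)\cdots\mathcal V(w_M)$. Closed paths exist when $M$ is a multiple of $r$ for the cycle, or of $N$ for the segment. For $2w\notin\Gamma$ define on the span of the closed paths
$$H=\sum_{k\in\mathbb Z/M\mathbb Z}H_{k,k+1},\qquad H_{1,2}=\Phi+\frac{\theta'}{\theta}(\lambda_1-\lambda_2)+G(2w,\lambda_1+\lambda_2)\,C.\tag{5.4}$$
Here $H_{k,k+1}$ is the same matrix acting on the $k$-th and $(k+1)$-st edges.

**Theorem 3.**

1. *For all $n$, $k$ and $w_1,\dots,w_{2k}$, the difference operators (5.3) commute for different values of $u$.*
2. *The transfer matrices of the cycle and segment models commute. If all the $w_k$ equal $w$, they also commute with $H$.*
3. *Consider the segment model with $\mathcal E=\mathbb C/(\mathbb Z+\mathbb Z\tau')$, $\tau'\in i\mathbb R_{>0}$ and $\hbar=1/(2N)$. The data can be chosen so that $\tau\in i\mathbb R_{>0}$ and all $x_a$ and $\varphi_{ab}$ are real. Then $H$ is Hermitian for $w\in i\mathbb R$.*

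The commutativity of the transfer matrices follows from Lemma 2, Proposition 5 and Theorems 1 and 2. We have
$$\theta(u-w)\check R(u,w)=1+(u-w)H_{1,2}+O\big((u-w)^2\big).$$
Consequently the value of $\theta(u-w)^M\mathbb T(u)$ at $u=w$ is the cyclic shift of paths, and its logarithmic derivative there is $H$. This proves the first two assertions.

For the third, note that $\tilde\wp$ is real on $\mathbb R$ and on $\mathbb R+\tau'/2$, and that
$$\tilde\wp\Big(\frac\hbar2\Big)>\tilde\wp\Big(\frac{1-\hbar}2\Big)>\tilde\wp\Big(\frac{1-\hbar+\tau'}2\Big)>\tilde\wp\Big(\frac{\hbar+\tau'}2\Big).$$
For a suitable $\tau\in i\mathbb R_{>0}$, a real Möbius transformation takes these four values to $\infty,\ \wp(\tfrac12),\ \wp(\tfrac{1+\tau}2),\ \wp(\tfrac\tau2)$. Use it to define $f$. Then $x(t)$ can be chosen to increase from $0$ to $\tfrac12$ on the interval $[\hbar/2,(1-\hbar)/2]$, and so
$$0=x_0<x_1<\dots<x_{N-1}=\tfrac12 .$$

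Fix $a\le N-3$. The real function $\kappa-\psi(x_a,y)$ on $x_a<y\le\frac12$ tends to $-\infty$ as $y\to x_a$. By (P2) its only zero there is $x_{a+1}$. The two roots $f(\hbar/2+(a\pm1)\hbar)$ of the quadratic form in (4.1) are distinct, so the function changes sign at this zero. Hence $\kappa-\psi(x_a,x_b)>0$ for $b\ge a+2$, and all the $\varphi_{ab}$ are real.

Take the paths as an orthonormal basis. The first two terms of $H_{1,2}$ are real and symmetric. Put $m=\sigma x_a+\rho x_b$. The third term has the entry $\rho\,G(2w,-m)$ from the spins $(\sigma,\rho)$ to $(-\sigma,-\rho)$, and the entry $-\rho\,G(2w,m)$ in the opposite direction. For imaginary $w$ these are complex conjugates, by the oddness of $G$. $\square$

## 6. Degeneration of the $R$-matrix

We now show that the elliptic solution deforms those of Section 2. In each limit below the equation $\psi(x,y)=\kappa$ converges to its degenerate form. The same is then true of its generic solutions, so any finite part of a generic degenerate sequence $x_a$ is a limit of elliptic ones.

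First let $\tau\to i\infty$ with
$$\kappa=\frac{\pi^2}{\sin^2\pi\hbar}-\frac{2\pi^2}3,\qquad q=e^{\pi i\hbar}.$$
The Poncelet relation becomes
$$\frac1{\sin^2\pi(x-y)}+\frac1{\sin^2\pi(x+y)}=\frac1{\sin^2\pi\hbar},$$
and it is uniformized by $\cos2\pi x(t)=\cos2\pi t/\cos\pi\hbar$. In the variables $z=e^{-2\pi iu}$ and $X=e^{2\pi i\lambda}$ the kernel tends to
$$G(u,\lambda)=2\pi i\Big(\frac1{X-1}-\frac1{z-1}\Big).$$
Therefore $-\frac{\varepsilon}{2\pi i}\check R(u,v)$ tends to (2.5) with $z'=e^{-2\pi iv}$. Here $T$ is given by (2.6) with $\Phi'=-\frac\varepsilon{2\pi i}\Phi$.

The operators $T_k$ do represent the Hecke–Clifford algebra. Indeed, $T$ is the limit of (2.5) as $z/z'\to\infty$ and $zz'\to\infty$. In this limit (2.2) becomes the braid relation, (3.8) becomes $T(T-\varepsilon)=1$, and the first relation in (3.9) becomes $Tc_1=c_2T$. The last relation in (2.4) holds because $T$ is even.

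To reach the rational case, replace $u,v,x_a$ by $\delta u,\delta v,\delta x_a$, put $\kappa=\delta^{-2}$, multiply $\check R$ by $\delta$, and let $\delta\to0$. We obtain (4.3) with
$$G(u,\lambda)=\frac1u+\frac1\lambda,\qquad\psi(x,y)=\frac1{(x-y)^2}+\frac1{(x+y)^2},\qquad\kappa=\hbar=1,\qquad x(t)=\sqrt{t^2-\tfrac14}.$$

It remains to remove the dynamical parameters. Let all the $t_i$ and all the differences $t_i-t_{i+1}$ tend to $+\infty$, and choose the roots in (4.3) with $i\neq j$ so that they tend to $-1$. For $i\ne j$ formula (4.3) tends to (2.3) term by term.

For $i=j$ we have $y-x\to1$ and $x+y\to\infty$. The terms $1/\lambda$ of the two kernels then contribute $-\sigma\,e_i^\sigma\otimes e_i^\sigma$ if $\rho=\sigma$, and $-e_i^\rho\otimes e_i^\sigma$ if $\rho=-\sigma$. In both cases this is $-P(e_i^\sigma\otimes e_i^\rho)$. Thus the limit on the whole of $V\otimes V$ is Nazarov's matrix (2.3).

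## Appendix. Identities for the elliptic kernel

The function $G(u,\lambda)$ is symmetric in its arguments and changes sign when both are negated. In $u$ it has simple poles on $\Gamma$, with residue $1$ at the origin, and its multipliers along $1$ and $\tau$ are $1$ and $e^{-2\pi i\lambda}$. We use two classical identities:
$$G(u,\lambda)G(u,-\lambda)=\wp(u)-\wp(\lambda),\tag{A.1}$$
$$G(x,\alpha)G(y,\beta)=G(y-x,\beta)G(x,\alpha+\beta)+G(y,\alpha+\beta)G(x-y,\alpha).\tag{A.2}$$
Both sides of (A.1) are even elliptic functions of $u$ with the same principal part, and both vanish at $u=\lambda$. Identity (A.2) is Fay's identity in genus one, and it is the two-factor case of the addition formula in [26, Section 4.3]. To check it, observe that the difference of its two sides has no poles in $x$ and has multipliers $1$ and $e^{-2\pi i\alpha}$. It therefore vanishes for $\alpha\notin\Gamma$.

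The next statement inverts a special case of the elliptic Cauchy matrix of Frobenius [27].

**Lemma 3.** *Let the $4n$ points $\pm\xi_i,\pm\eta_i$ be distinct modulo $\Gamma$, let $z\notin\Gamma$, and put*
$$F(y)=\prod_{i=1}^n\frac{\wp(y)-\wp(\xi_i)}{\wp(y)-\wp(\eta_i)}.$$
*Then for $X,X'\in\{\pm\xi_i\}$,*
$$\sum_{Y\in\{\pm\eta_i\}}G(z,X-Y)\,\big(\operatorname{Res}_YF\big)\,G(z,Y-X')=\delta_{XX'}\,F'(X).\tag{A.3}$$
*In particular, the matrix $\|G(z,X-Y)\|$ is invertible.*

The function $F$ has simple zeros at $\pm\xi_i$, simple poles at $\pm\eta_i$, and no other zeros or poles. The product $F(y)G(z,X-y)G(z,y-X')$ is elliptic in $y$. Apart from the points $Y$, it has a pole only when $X=X'$, namely at $y=X$ with residue $-F'(X)$. The sum of its residues is zero, which is (A.3). Since $F'(X)\ne0$, the matrix is invertible. $\square$
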